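\documentclass[12pt]{article}

\def\C{\mathbf{C}}
\def\Rea{\mathrm{Re}\,}

\title{Quasi-exactly solvable quartic: a short proof
of the level crossing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hfill\parbox{2.8in}{Man muss immer umkehren.
\vspace{.1in}

\hfill{\it Attributed to Jacobi} \cite{V}}

\begin{abstract}
Eremenko and Gabrielov characterized the level crossing points
on the quasi-exactly solvable spectral locus of the PT-symmetric quartic.
We obtain their theorem and its converse by differentiating the equation
once in the eigenvalue and $n+1$ times in the independent variable.
A few more lines give their identity with elementary integrals,
first proved by Mukhin and Tarasov, with the exact constant.
\end{abstract}

\section{Introduction}\label{intro}

The quartic oscillator of Bender and Boettcher \cite{BB} becomes,
after a rotation of the independent variable, the eigenvalue problem
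\begin{equation}\label{oper}
L_J(y):=y''-(z^4-2bz^2+2Jz)y=\lambda y,
\end{equation}
where $y$ must tend to $0$ along both rays
$R_\pm=\{xe^{\pm\pi i/3}:x\geq 0\}$.
Let $Z_J$ be the set of those $(b,\lambda)\in\C^2$ for which there is
such a solution $y\not\equiv 0$.
If $J=n+1$ is a positive integer, then $Z_{n+1}$ contains an algebraic curve
$$Z_{n+1}^{QES}=\{(b,\lambda):Q_{n+1}(b,\lambda)=0\},$$
the quasi-exactly solvable (QES) locus. On this curve the eigenfunction is
$$y=pe^h,\quad h(z)=z^3/3-bz,$$
with a polynomial $p$ of degree $n$.

Level crossing is detected by the vanishing of the integral of $y^2$
along $R_-\cup R_+$. Eremenko and Gabrielov \cite[Theorem 1]{EG} proved that
on $Z_{n+1}^{QES}$ this happens only where
$\partial Q_{n+1}/\partial\lambda=0$ or where the curve meets $Z_{-n-1}$.
They used the Darboux--Crum theorem on the spectrum of a transformed
operator, the relation between this integral and the derivative
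of the spectral determinant, and smoothness of $Z_{n+1}^{QES}$.

They also showed that their theorem follows from an identity which they
conjectured. Mukhin and Tarasov \cite{MT} established this identity, and
so provided a second proof. It goes through the cohomology of a local system,
two integral representations for solutions of the bispectral dual equation,
comparison of these solutions by steepest descent, and a computation with
the adjugate matrix. A related result of Bertola, Chavez-Heredia and
Grava \cite{BCG} describes the multiple roots of $Q_{n+1}$
by the vanishing of the integrals of $y^2$ over two independent contours.

The proof in sections \ref{elem}--\ref{euler} needs only calculus and
the fact that the solutions of (\ref{oper}) form a two-dimensional space.
The idea is to replace the integral of $p^2e^{2h}$ by the integral $I$ of
$pe^{2h}$. Differentiation in $\lambda$ shows that, up to a numerical factor,
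the first integral is $I\,\partial Q_{n+1}/\partial\lambda$.
Then we write down a solution of $L_{-n-1}(g)=\lambda g$ decaying on $R_-$,
and one decaying on $R_+$, whose difference is $Iy(-z)$.

In section \ref{ident}, which is not needed for Theorem 1,
we deduce the conjectured identity from the same formulas (Theorem 2).
Both theorems are known; our contribution is the proofs.

\section{Elementary eigenfunctions}\label{elem}

Fix $b\in\C$ and an integer $n\geq 0$. Primes denote derivatives in $z$.
We have $L_{n+1}(fe^h)=e^hTf$ and $L_{-n-1}(fe^{-h})=e^{-h}Sf$, where
$$Tf=f''+2h'f'+(b^2-2nz)f,\quad Sf=f''-2h'f'+(b^2+2nz)f.$$
The substitution $z\mapsto -z$ interchanges $T$ and $S$.

We recall how $p$ and $Q=Q_{n+1}$ are defined \cite{BB,EG}.
If $p=\sum_{j=0}^na_jz^{n-j}$, then $(\lambda-T)p$ has degree at most $n$,
and its coefficient at $z^{n+1-j}$ is
\begin{equation}\label{recur}
2ja_j+(\lambda-b^2)a_{j-1}+2b(n-j+2)a_{j-2}-(n-j+2)(n-j+3)a_{j-3},
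\end{equation}
where $a_j=0$ for $j<0$ and for $j>n$. For arbitrary $\lambda$, put $a_0=1$
and determine $a_1,\ldots,a_n$ by equating (\ref{recur}) to zero for
$j=1,\ldots,n$. Then $a_j$ is a polynomial in $\lambda$ with leading term
$(-\lambda/2)^j/j!$. Only the constant term, $j=n+1$, remains, so
\begin{equation}\label{Q}
(\lambda-T)p=c_nQ(b,\lambda),\quad c_n=\frac{(-1)^n}{2^nn!},
\end{equation}
where $Q$ is monic of degree $n+1$ in $\lambda$.
When $Q(b,\lambda)=0$, the function $y=pe^h$ is the elementary
eigenfunction. It also follows from (\ref{recur}) that a polynomial
solution of $Tf=\lambda f$ of degree at most $n$ is determined by its
coefficient at $z^n$. By symmetry, the same holds for $Sf=\lambda f$.

\section{Theorem 1}\label{thm}

Equation (\ref{Q}) holds for {\em all} $\lambda$, so it can be
differentiated in $\lambda$, as in the classical computation of the
norm of a Sturm--Liouville eigenfunction.
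With $r=\partial p/\partial\lambda$ and
$Q_\lambda=\partial Q/\partial\lambda$, we get
$$(T-\lambda)r=p-c_nQ_\lambda.$$
In the rest of the paper $(b,\lambda)\in Z_{n+1}^{QES}$, so that
$(T-\lambda)p=0$. Multiply the first of these two equations by $pe^{2h}$,
the second by $re^{2h}$, and subtract:
\begin{equation}\label{first}
\left(p^2-c_nQ_\lambda p\right)e^{2h}=\left(ve^{2h}\right)',\quad
v=pr'-p'r.
\end{equation}
Let $\gamma$ be the path which comes from infinity to $0$ along $R_-$
and leaves along $R_+$. (By Cauchy's theorem, other paths with the same
asymptotic directions give the same integrals.) We have
\begin{equation}\label{reh}
\Rea h(xe^{\pm\pi i/3})=-x^3/3-x\,\Rea(be^{\pm\pi i/3}),
\end{equation}
and $v$ is a polynomial, so integration of (\ref{first}) gives
\begin{equation}\label{factor}
\int_\gamma y^2dz=c_nQ_\lambda I,\quad\mbox{where}\quad
I=\int_\gamma pe^{2h}dz.
\end{equation}
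The factors $Q_\lambda$ and $I$ account for the two alternatives in
the following statement.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $(b,\lambda)\in Z_{n+1}^{QES}$, let $y=pe^h$ be
the eigenfunction, and put $C(b,\lambda)=(-1)^n2^{-2n}Q_\lambda(b,\lambda)$.
Then
$$\int_\gamma y^2(z)dz=0$$
if and only if $C(b,\lambda)=0$ or $(b,\lambda)\in Z_{-n-1}$.}

\section{Euler transform}\label{euler}

{\em Proof of Theorem 1.}
In view of (\ref{factor}), we have to show that $I=0$ if and only if
$(b,\lambda)\in Z_{-n-1}$. Consider the entire functions
\begin{equation}\label{G}
G_\pm(z)=\int_{\infty_\pm}^z(t-z)^np(t)e^{2h(t)}dt,
\end{equation}
where the path comes from infinity along $R_\pm$. They satisfy
\begin{equation}\label{prim}
G_\pm^{(n+1)}=(-1)^nn!\,pe^{2h}.
\end{equation}
If $z\in R_\pm$ is large and $t\in R_\pm$ lies beyond $z$, then
$|e^{2h(t)}|\leq e^{-|t-z|}|e^{2h(z)}|$ by (\ref{reh}).
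Hence for every $k\geq 0$ there is $N$ such that
\begin{equation}\label{decay}
G_\pm^{(k)}(z)=O\left(|z|^N|e^{2h(z)}|\right),\quad z\to\infty,\quad
z\in R_\pm.
\end{equation}
(For $k\leq n$, differentiate under the integral sign;
for $k>n$, use (\ref{prim}).)

We claim that $SG_\pm=\lambda G_\pm$. Let $G$ be any entire function, and
put $F=G^{(n+1)}$. When $(SG)^{(n+1)}$ is expanded by the Leibniz rule,
the terms $-2n(n+1)G^{(n)}$ and $2n(n+1)G^{(n)}$ cancel, and we are left with
\begin{equation}\label{comm}
(SG)^{(n+1)}=(F'-2h'F)'+(b^2-2nz)F=e^{2h}\,T(e^{-2h}F).
\end{equation}
By (\ref{prim}), (\ref{comm}) and $Tp=\lambda p$, the derivative of order
$n+1$ of $(S-\lambda)G_\pm$ vanishes. So $(S-\lambda)G_\pm$ is a polynomial.
It tends to $0$ on $R_\pm$ by (\ref{decay}), which proves the claim.

The difference
$$G_-(z)-G_+(z)=\int_\gamma(t-z)^np(t)e^{2h(t)}dt$$
is therefore a polynomial solution of $Sf=\lambda f$ of degree at most $n$,
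with coefficient $(-1)^nI$ at $z^n$. So is $Ip(-z)$, and by
section \ref{elem} the two coincide. Thus the solutions $g_\pm=G_\pm e^{-h}$
of the equation $L_{-n-1}(g)=\lambda g$ satisfy
\begin{equation}\label{conn}
g_-(z)=g_+(z)+Iy(-z).
\end{equation}
Here $g_\pm\not\equiv 0$ by (\ref{prim}), and $g_\pm\to 0$ on $R_\pm$ by
(\ref{decay}), while the solution $y(-z)=p(-z)e^{-h(z)}$ of the same
equation tends to $\infty$ on both rays. So the solutions tending to $0$ on
$R_-$ form a proper subspace, which is spanned by $g_-$. Consequently
$(b,\lambda)\in Z_{-n-1}$ if and only if $g_-\to 0$ on $R_+$,
and by (\ref{conn}) this is equivalent to $I=0$. Theorem 1 is proved.
\vspace{.1in}

Up to the reflection $z\mapsto -z$, relation (\ref{comm}) is an explicit
form of the Darboux transform used in \cite{EG}, where the idea is credited
to Marchenko. We have inverted this transform on a single function, so
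no information about its effect on the spectrum is required.
Integrals with the kernel $(t-z)^\mu$ are the classical Euler transforms
\cite[Ch.~VIII]{Ince}; for their use with Heun's equation see \cite{T}.
A connection formula like (\ref{conn}) appears in \cite[Section 4]{MT}.
There the solutions are obtained by reduction of order, so the coefficient
is an integral containing $p^{-2}$. The advantage of (\ref{G}) is that the
coefficient is the same number $I$ as in (\ref{factor}).

\section{Identity with elementary integrals}\label{ident}

The following identity, and the value of the constant in it, were
conjectured in \cite{EG} and proved in \cite{MT}.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em For $p$ and $C$ as in Theorem 1, there is a
polynomial $q$ such that
\begin{equation}\label{conj}
\left(p^2(-z)-\frac{C}{p^2(z)}\right)e^{-2h(z)}=
\left(\frac{q(z)}{p(z)}e^{-2h(z)}\right)'.
\end{equation}
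No other constant $C$ has this property.}
\vspace{.1in}

{\em Proof.} By section \ref{euler}, the entire function
$f(z)=-G_-(-z)/n!$ satisfies
$$Tf=\lambda f,\quad f^{(n+1)}(z)=p(-z)e^{-2h(z)}.$$
Write $f=pu$. Abel's formula for the Wronskian of $p$ and $f$ gives
$u'=\kappa p^{-2}e^{-2h}$ with a constant $\kappa$, and $\kappa\neq 0$
since $f$ is not a polynomial. By induction, for $k\geq 1$ the function
$u^{(k)}e^{2h}$ is rational, and is asymptotic to
$\kappa(-2z^2)^{k-1}z^{-2n}$ at infinity. As $p^{(n+1)}=0$, the Leibniz rule
gives
$$p(-z)=\sum_{k=1}^{n+1}{n+1\choose k}p^{(n+1-k)}u^{(k)}e^{2h}.$$
The $k$-th term has order $z^{3(k-1)-2n}$, so the last one dominates.
Thus $(-1)^n=\kappa(-2)^n$, that is $\kappa=2^{-n}$.

The Leibniz rule also shows that the entire function
$$s=(pf^{(n)}-n!f)e^{2h}=p\sum_{k=1}^n{n\choose k}p^{(n-k)}u^{(k)}e^{2h}$$
is rational, so it is a polynomial. Differentiating
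$f^{(n)}-n!u=se^{-2h}/p$, we obtain
\begin{equation}\label{second}
\left(p(-z)-\frac{2^{-n}n!}{p^2(z)}\right)e^{-2h(z)}=
\left(\frac{s(z)}{p(z)}e^{-2h(z)}\right)'.
\end{equation}
(After rescaling, this is the case $k=0$ of \cite[Theorem 7.1]{MT}.)
Now replace $z$ by $-z$ in (\ref{first}), and add (\ref{second}) multiplied
by $c_nQ_\lambda$. The result is (\ref{conj}) with
$$C=2^{-n}n!\,c_nQ_\lambda=(-1)^n2^{-2n}Q_\lambda,\quad
q(z)=c_nQ_\lambda s(z)-p(z)v(-z).$$

If (\ref{conj}) held for two different constants, subtraction would give a
polynomial $w$ for which $w'p-wp'-2h'wp$ is a non-zero constant.
This is impossible, because for $w\neq 0$ this expression has degree
$\deg w+n+2$. Theorem 2 is proved.
\vspace{.3in}

\noindent
{\bf \Large Appendix. The cases $n=1$ and $n=2$}
\vspace{.2in}

\noindent
The following data allow one to check (\ref{first}) and (\ref{second})
by hand. We put $a=(b^2-\lambda)/2$.

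For $n=1$, the QES locus is $a^2=b$, and
$$p=z+a,\quad c_1Q_\lambda=2a,\quad v=s=\frac12,\quad C=a.$$

For $n=2$, the QES locus is $a^3-4ab+2=0$, and
$$p=z^2+az+\frac{a^2}{2}-b,\quad c_2Q_\lambda=\frac32a^2-2b,$$
$$v=\frac{z^2}{2}+az+\frac{a^2}{4}+\frac{b}{2},\quad
s=\frac{b-z^2}{2},\quad C=\frac34a^2-b.$$
These values of $C$ agree with those in \cite[Appendix B]{EG}.

\end{document}
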